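\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\DM}{{\mathbb D}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\one}{{\bf 1}}
\newcommand{\spec}{{\rm spec}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\rk}{{\rm rk}}

\title{Limit spectra of random block Jacobi matrices\\ with local perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

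\maketitle

\begin{abstract}
The spectrum of a large non-hermitian block tridiagonal matrix with independent, identically distributed entries is determined up to an error that almost surely vanishes in the Hausdorff distance. For open boundary conditions, its continuous part is the closure of the union of Widom's curves over all periodic sequences that the disorder can produce. Hence it only depends on the support of the distribution. A corner perturbation acts on the continuous part through its two ranks alone, and the remaining eigenvalues are outliers given by the zeros of a random analytic function. No regularity of the distribution is needed, only an algebraic condition at a single energy. For scalar entries one obtains the almost sure limit of the spectra of random tridiagonal matrices, including the Feinberg-Zee random hopping matrix.
\end{abstract}

\section{Overview}
\label{sec-Intro}

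This paper locates the eigenvalues of the non-hermitian random matrices
\begin{equation}
\label{eq-H}
H_N(A,B,C)\;=\;
\begin{pmatrix}
C & T_2 & & & A\\
R_2 & V_2 & T_3 & & \\
 & R_3 & \ddots & \ddots & \\
 & & \ddots & \ddots & T_N\\
B & & & R_N & V_N
\end{pmatrix}
\end{equation}
for large $N$. All entries are complex $L\times L$ matrices. The triples $X_n=(R_n,V_n,T_n)$, $n\in\ZM$, are independent and identically distributed. Their law has a compact support $\Aa$, which may be finite, and $R$ and $T$ are invertible for all $(R,V,T)\in\Aa$. The local perturbation $(A,B,C)$ is constant or, more generally, a bounded measurable function of $X_1$. Its ranks $r=\rk(A)$ and $s=\rk(B)$ are supposed to be almost surely constant. This includes the following situations:
\begin{itemize}
\item[(a)] $H_N(R_1,T_1,V_1)$ has periodic boundary conditions.
\item[(b)] $H_N(0,0,V_1)$ has open boundary conditions, and $H_N(0,0,C)$ is a perturbation of it.
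\item[(c)] For ranks between $0$ and $L$, the two ends are joined through some of the channels only.
\end{itemize}

If $\Aa$ is a single point, then \eqref{eq-H} is a locally perturbed block Toeplitz matrix. In case (b) its limit spectrum goes back to Schmidt and Spitzer \cite{SS} and Widom \cite{Wid}, see also \cite{Del,KS1,KS3}. Koekenbier and Schulz-Baldes \cite{KS2} added corner perturbations with invertible $B$. Under genericity conditions they found finitely many arcs, which only depend on the rank of $A$, together with some outliers. The aim here is the corresponding result in the presence of disorder.

For self-adjoint random matrices there is a classical principle: the spectrum is the closure of the union of the spectra of all periodic realizations \cite{KuS}. It is proved by placing approximate eigenvectors in long periodic stretches of the sample. For non-normal matrices this argument only reaches the pseudospectrum, and the skin effect keeps the true eigenvalues far from parts of it. Accordingly, the known results concern infinite matrices \cite{Dav}, limits of pseudospectra \cite{CCL,CL}, bidiagonal matrices \cite{TCE}, or the Hatano-Nelson model with real potential \cite{GK1}. For $L=1$, Goldsheid and Khoruzhenko \cite{GK2} proved that the eigenvalue distribution converges weakly, and block versions of their Thouless formula are proposed in \cite{SH}. A weak limit neither tells where the limit measure is supported, nor does it exclude $o(N)$ eigenvalues elsewhere. For the random hopping matrix of Feinberg and Zee \cite{FZ}, Holz, Orland and Zee \cite{HOZ} argued non-rigorously that the principle of periodic realizations survives. The theorems below prove this, and extend it to block matrices and to all corner perturbations.

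\vspace{.2cm}

The statements use the transfer matrix of a triple $X=(R,V,T)$ at energy $E\in\CM$:
\begin{equation}
\label{eq-T}
\Tt^E(X)\;=\;\begin{pmatrix}(E\,\one-V)T^{-1} & -R\\ T^{-1} & 0\end{pmatrix}\;.
\end{equation}
A word is a finite sequence $w=(Y_1,\ldots,Y_p)$ in $\Aa$, and its monodromy is $\Tt^E_w=\Tt^E(Y_p)\cdots\Tt^E(Y_1)$. Let $z_j(w,E)$ be the eigenvalues of $\Tt^E_w$, ordered such that $|z_1|\geq\ldots\geq|z_{2L}|$. For $1\leq k<2L$ set
\begin{equation}
\label{eq-Lambda}
\Lambda_k(w)\;=\;\supp\;\Delta\log\big|z_1(w,\cdot)\cdots z_k(w,\cdot)\big|\;,
\qquad
\Lambda_k\;=\;\overline{\bigcup_w\Lambda_k(w)}\;,
\end{equation}
where $\Delta$ is the distributional Laplacian in $E$. Moreover, $\Lambda_0=\Lambda_{2L}=\emptyset$. One has
\begin{equation}
\label{eq-Widom}
\Lambda_k(w)\;=\;\big\{E\in\CM\,:\,|z_k(w,E)|=|z_{k+1}(w,E)|\big\}
\end{equation}
whenever the r.h.s.\ has no interior points, see Remark~\ref{rem-Widom}. Thus $\Lambda_L(w)$ is Widom's curve for the periodic sequence $www\ldots$ For $L=1$ it is the spectrum of the periodic Jacobi operator with diagonal $V_n$ and both off-diagonals equal to $(R_nT_n)^{1/2}$. Let us begin with this case, in which the result is easiest to state.

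\begin{theorem}
\label{theo-scalar}
Let $L=1$. Suppose that $V_n$ is independent of $(R_n,T_n)$ and that the pair $(V_n,R_nT_n)$ is not almost surely constant. Then almost surely, in the Hausdorff distance,
$$
\lim_{N\to\infty}\spec\big(H_N(0,0,V_1)\big)\;=\;\Lambda_1\;.
$$
Moreover, $\Lambda_1$ is the support of the limiting eigenvalue distribution.
\end{theorem}

For general $L$, the following algebraic hypothesis will be used.
\begin{itemize}
\item[{\bf (H)}] For at least one $E\in\CM$, the matrices $\Tt^E(X)$, $X\in\Aa$, generate a Zariski dense subgroup of ${\rm PGL}(2L,\CM)$.
\end{itemize}
Let $\gamma_1(E)\geq\ldots\geq\gamma_{2L}(E)$ be the Lyapunov exponents of the sequence $\Tt^E(X_n)$. For $0\leq k\leq 2L$ introduce
$$
\Mm^E_k(X)\;=\;\det(T)\,\wedge^k\Tt^E(X)\;,
\qquad
\Phi_k(E)\;=\;\EM\log|\det(T_1)|\,+\,\sum_{j=1}^k\gamma_j(E)\;.
$$
The subharmonic function $\Phi_k$ is the top Lyapunov exponent of the sequence $\Mm_k^E(X_n)$. If $\gamma_k(E)>\gamma_{k+1}(E)$, this exponent is simple. Oseledets' theorem then provides at each site $n$ a vector $u^k_n(E)$ and a covector $v^k_n(E)$, both unique up to a factor. The vector spans the top Oseledets space and is a function of $(X_m)_{m<n}$. The kernel of the covector is the sum of the other Oseledets spaces, and it is a function of $(X_m)_{m\geq n}$. For $k=0$ and $k=2L$ one takes $u^k_n=v^k_n=1$. A priori these objects are merely measurable in $E$. The next result is the core of the paper.

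\begin{theorem}
\label{theo-support}
Suppose {\rm (H)}. Then for all $k$
$$
\supp\;\Delta\Phi_k\;=\;\Lambda_k\;.
$$
Almost surely, $u^k_n$ and $v^k_n$ agree almost everywhere on $\CM\setminus\Lambda_k$ with holomorphic maps into projective space, and for these maps $v^k_n(E)u^k_n(E)$ vanishes nowhere on $\CM\setminus\Lambda_k$.
\end{theorem}

From now on $u^k_n$ and $v^k_n$ denote the holomorphic maps. Next let us define the two pieces of the continuous limit spectrum. The first one is
$$
\Sigma_{r,s}\;=\;\big\{E\in\CM\,:\,\gamma_j(E)=0\mbox{ for some }j\mbox{ with }L-s<j\leq L+r\big\}\;.
$$
For $E\notin\Sigma_{r,s}$, the maximum
$$
\Phi(E)\;=\;\max_{L-s\leq k\leq L+r}\Phi_k(E)
$$
is attained at a unique index $k(E)$. It is the integer in $[L-s,L+r]$ closest to the number of positive Lyapunov exponents. The second piece and the union of the two are
$$
\Lambda_{r,s}\;=\;\big\{E\notin\Sigma_{r,s}\,:\,E\in\Lambda_{k(E)}\big\}\;,
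\qquad
\Ss\;=\;\Sigma_{r,s}\cup\Lambda_{r,s}\;.
$$
The matrix $\Mm^E_k(X)$ turns out to be a polynomial in $E$ and the entries of $X$. Therefore $b^E_k=\Mm^E_k(A,C,B)$ is defined even if $B$ is singular. Fix a closed disc $\DM$ containing the $1$-neighbourhoods of all spectra of the uniformly bounded matrices \eqref{eq-H}. The set of outliers is
$$
\Gamma_N\;=\;\big\{E\in\DM\setminus\Ss\,:\,v^k_2(E)\,b^E_k\,u^k_{N+1}(E)=0\mbox{ for }k=k(E)\big\}\;.
$$

\begin{theorem}
\label{theo-main}
Suppose {\rm (H)} and that $\Sigma_{r,s}$ has Lebesgue measure zero. Write $H_N=H_N(A,B,C)$.
\begin{itemize}
\item[{\rm (i)}] Almost surely, the Hausdorff distance between $\spec(H_N)$ and $\Ss\cup\Gamma_N$ tends to $0$.
\item[{\rm (ii)}] Almost surely, the normalized eigenvalue counting measures $\mu_N$ of $H_N$ converge weakly to $\nu=\frac{1}{2\pi L}\Delta\Phi$, and $\supp(\nu)=\Ss$.
\item[{\rm (iii)}] The number of eigenvalues in a compact subset of $\CM\setminus\Ss$ is bounded in probability.
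\end{itemize}
In case {\rm (b)}, the set $\Sigma_{0,0}$ is empty and $\Ss=\Lambda_L$.
\end{theorem}

The last result shows that (H) is a mild condition, also for laws with only two atoms.

\begin{theorem}
\label{theo-generic}
Hypothesis {\rm (H)} holds in each of the following situations.
\begin{itemize}
\item[{\rm (i)}] $L=1$ and $(V_n,R_nT_n)$ is not almost surely constant.
\item[{\rm (ii)}] $\Aa$ contains $(R,V,T)$ and $(R,V',T)$, where $(R,V,V',T)$ lies outside of a fixed Lebesgue null set.
\item[{\rm (iii)}] The blocks arise by grouping $L$ sites of the band operator $(H\phi)_n=\sum_{|j|\leq L}a_j\phi_{n+j}+W_n\phi_n$. Here $(a_j)$ lies outside of a fixed Lebesgue null set, and the $W_n$ are independent with an arbitrary common law that is compactly supported and not a point mass.
\end{itemize}
\end{theorem}

The following remarks comment on the statements, their proofs and their limitations.

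\begin{remark}
\label{rem-Widom}
{\rm
The function $f_k=\log|z_1\cdots z_k|$ is the logarithm of the spectral radius of $\wedge^k\Tt^E_w$, hence continuous and subharmonic. It is harmonic wherever $|z_k|>|z_{k+1}|$. If it is harmonic near a point where $|z_k|=|z_{k+1}|$, then $\log|z_k/z_{k+1}|=2f_k-f_{k-1}-f_{k+1}$ is a non-negative superharmonic function with a zero, so it vanishes on an open set. This proves \eqref{eq-Widom}. For $L=1$ the r.h.s.\ of \eqref{eq-Widom} is the preimage of $[0,4]$ under the non-constant polynomial $\Tr(\Tt^E_w)^2/\det(\Tt^E_w)$, and never has interior points.
}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
For constant coefficients and $s=L$, the sets $\Sigma_{r,s}$ and $\Lambda_{r,s}$ make up the continuous limit spectrum found in \cite{KS2}. There only $k(E)=L+r$ contributes to $\Lambda_{r,s}$. With disorder every admissible $k$ can contribute, and $\Lambda_k$ often has interior points. The sets $\Lambda_k$ only depend on $\Aa$, while the curves $\Sigma_{r,s}$ also depend on the probabilities. The set $\Ss$ sees nothing of $(A,B,C)$ but the two ranks. In contrast with \cite{KS2}, no genericity of the perturbation is required. The outliers depend on the disorder near both ends and, in general, keep fluctuating with $N$.
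}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
Replacing $(R_n,T_n)$ by $(e^{-g}R_n,e^{g}T_n)$ with real $g$ multiplies \eqref{eq-T} by $e^{-g}$. This leaves (H) and the sets $\Lambda_k$ unchanged, and lowers each $\gamma_j$ by $g$. Hence the condition on $\Sigma_{r,s}$ in Theorem~\ref{theo-main} holds for all but countably many values of the imaginary gauge field $g$.
}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
If $R_n=T_n=\one$ and $V_n$ is symmetric, then \eqref{eq-T} is symplectic and (H) fails for $L\geq2$. Suppose instead Zariski density in ${\rm Sp}(2L,\CM)$ at one energy, as holds for the Anderson model on a strip \cite{GM,Gol}. Then Theorem~\ref{theo-main} still holds for $A=B=0$ and symmetric $C$. Indeed, the range of $b_L^E$ lies in the irreducible subrepresentation of $\wedge^L\CM^{2L}$ spanned by the Lagrangian planes. This subrepresentation carries the exponent $\Phi_L$ and the spectral radius of each $\wedge^L\Tt_w^E$. One restricts $\Mm_L^E$ to it and replaces $\mathfrak{sl}(2L,\CM)$ by $\mathfrak{sp}(2L,\CM)$ in Lemma~\ref{lem-regular}. No other step uses (H).
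}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
The weak convergence in Theorem~\ref{theo-main}(ii) is a standard application of the theory of random matrix products. The substance lies in the identification of the support and in (i) and (iii). The argument for Theorem~\ref{theo-support} runs as follows. Where $\Phi_k$ is harmonic, the Oseledets directions are limits of holomorphic curves of bounded area, and so are holomorphic. By recurrence, $v_n^ku_n^k$ has no zeros. By independence, any word can be inserted between the two factors without creating a zero. Inserting the powers of a word $w$ then shows that $\Lambda_k(w)$ avoids the region.

The area estimate is taken from Deroin and Dujardin \cite{DD}. They showed that, for a holomorphic family of subgroups of ${\rm PSL}(2,\CM)$, the Laplacian of the Lyapunov exponent is supported exactly on the bifurcation locus; see \cite{MB} for higher rank. They assume that the law generates the group as a semigroup. Here inverses of transfer matrices are not available, and $\Lambda_k$ involves positive words only.
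}
\hfill $\diamond$
\end{remark}

\begin{remark}
{\rm
Hypothesis (H) excludes constant coefficients, so Theorem~\ref{theo-main} complements the results of \cite{Wid,KS2} and does not contain them. Furthermore, it is conjectured in \cite{CCL} that the periodic spectra are dense in the spectrum of the {\it infinite} Feinberg-Zee operator. This is not proved here. By Theorem~\ref{theo-scalar} it is equivalent to the almost sure convergence of the finite spectra to the infinite one.
}
\hfill $\diamond$
\end{remark}

\section{Illustration of the main results}
\label{sec-Examples}

In the three examples of this section $L=1$, and $\Vv$ denotes the support of the law of $V_n$.

\vspace{.2cm}

The Feinberg-Zee matrix has $V_n=0$, $T_n=1$ and $R_n=\pm1$, each sign having positive probability. Here $|\det(\Tt_w^E)|=1$, so that $\Lambda_1(w)$ is the spectrum of the periodic sign operator defined by $w$. By Theorem~\ref{theo-scalar}, the spectra of the finite random matrices converge almost surely to the closure of the union of these periodic spectra, whatever the probabilities of the two signs are. This closure contains the closed unit disc \cite{CD}. Hence every open subset of the disc, however close to the origin, contains a positive fraction of the eigenvalues. In particular, the limit spectrum has dimension two, which answers a question raised in \cite{HOZ}.

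\vspace{.2cm}

Next let $T_n=e^g$ and $R_n=e^{-g}$, and let $\Vv\subset\CM$ be convex and not a point. Words of length one give $\Vv+[-2,2]\subset\Lambda_1$. The reverse inclusion holds because $\Vv+[-2,2]$ contains the numerical range of each symmetrized periodic operator. For open boundary conditions the spectra therefore converge almost surely to $\Vv+[-2,2]$.

\vspace{.2cm}

Finally keep the same hopping terms with $g>0$, and let $\Vv$ be a real set with at least two points. Again $\Lambda_1=\Vv+[-2,2]$. One has $\gamma_1=\gamma-g$ and $\gamma_2=-\gamma-g$, where $\gamma$ is the Lyapunov exponent of the self-adjoint Anderson model. The set $\{\gamma=g\}$ is null, since $\gamma$ is harmonic and non-constant on both half-planes. Theorem~\ref{theo-main} gives $\Ss=\Lambda_1$ for $B=0$, and
$$
\Ss\;=\;\{E\in\CM\,:\,\gamma(E)=g\}\,\cup\,\{E\in\Lambda_1\,:\,\gamma(E)>g\}
$$
for $B\neq0$, irrespective of $A$ and $C$. These are the curves and the real wings known from \cite{GK1} for periodic boundary conditions.

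\section{The characteristic polynomial}
\label{sec-CharPol}

The starting point is a form of the duality between the characteristic polynomial and the transfer matrices \cite{Mol,KS2} which allows for singular $B$.

\begin{proposition}
\label{prop-CharPol}
The matrix $\Mm_k^E(X)$ is a polynomial in $E$ and the entries of $X$. For every $E$, one has $b_k^E\neq0$ if and only if $L-s\leq k\leq L+r$. For $N\geq3$, and with a sign that only depends on $N$ and $L$,
\begin{equation}
\label{eq-CharPol}
D_N(E)\;:=\;\det(E\,\one-H_N)\;=\;\pm\sum_{k=L-s}^{L+r}(-1)^k\,\Tr\big(b_k^E\,\Mm_k^E(X_N)\cdots\Mm_k^E(X_2)\big)\;.
\end{equation}
\end{proposition}

\noindent {\bf Proof.} For invertible $B$ one has $\Tt^E(A,C,B)=GY^{-1}$ with
$$
G\;=\;\begin{pmatrix}E\,\one-C&-A\\ \one&0\end{pmatrix}\;,
\qquad
Y\;=\;\begin{pmatrix}B&0\\0&\one\end{pmatrix}\;.
$$
Thus $b^E_k=(\wedge^kG)\,Y_k$ with $Y_k=\det(Y)\wedge^k(Y^{-1})$. The entries of $Y_k$ are signed minors of $Y$, which gives the first claim. Now let $B$ have rank $s$, so that $\Ker(Y)$ has dimension $L-s$. A singular value decomposition of $Y$ shows that $Y_k=0$ for $k<L-s$, and that otherwise $Y_k$ has the range $\wedge^{L-s}\Ker(Y)\wedge\wedge^{k-L+s}\CM^{2L}$. The matrix $G$ has rank $L+r$ and is injective on $\Ker(Y)\subset\CM^L\oplus0$. Hence $\wedge^kG$ is non-zero on this range exactly if $k\leq L+r$.

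For \eqref{eq-CharPol}, first let $B$ be invertible and write $(R_1,V_1,T_1)=(A,C,B)$ for the moment. With indices taken modulo $N$, consider the linear map
$$
(\phi_n,\chi_n)_n\;\mapsto\;\big(T_{n+1}\phi_{n+1}-(E\,\one-V_n)\phi_n+R_n\chi_n\,,\;\chi_{n+1}-\phi_n\big)_n\;.
$$
Eliminating $\chi$ shows that its determinant is $\pm D_N(E)$. In the variables $x_n=(T_n\phi_n,\chi_n)$ the map reads $(x_n)_n\mapsto(x_{n+1}-\Tt^E(X_n)x_n)_n$. Therefore
$$
D_N(E)\;=\;\pm\,\det\big(\one-\Tt^E(X_N)\cdots\Tt^E(X_1)\big)\prod_{n=1}^N\det(T_n)\;.
$$
Using $\det(\one-\Tt)=\sum_k(-1)^k\Tr(\wedge^k\Tt)$ gives \eqref{eq-CharPol} with a sum over all $k$. Both sides are polynomials in $B$, so this extends to singular $B$. The terms with $b_k^E=0$ drop out.
\hfill $\Box$

\section{Random products at fixed energy}
\label{sec-Fixed}

In this section and the next, (H) is assumed and $k\in\{1,\ldots,2L-1\}$ is fixed and dropped from the notations. Set $M_n=\Mm^E_k(X_n)$ and $M_{m,n}=M_n\cdots M_m$, and let $M_w$ be the corresponding product along a word. The two largest Lyapunov exponents are $\lambda_1=\Phi_k$ and $\lambda_2=\Phi_k-\gamma_k+\gamma_{k+1}$. Both $\lambda_1$ and $\lambda_1+\lambda_2$ are subharmonic, as decreasing limits of $2^{-j}\,\EM\log\|M_{1,2^j}\|$ and $2^{-j}\,\EM\log\|\wedge^2M_{1,2^j}\|$. If $\lambda_1>\lambda_2$, then almost surely $M_nu_n$ is a multiple of $u_{n+1}$, the covector $v_{n+1}M_n$ is a multiple of $v_n$, one has $v_nu_n\neq0$, and
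\begin{equation}
\label{eq-Oseledets}
\frac1N\log\|M_{2,N}u_2\|\;\to\;\lambda_1\;,
\qquad
\frac1N\log\big\|M_{2,N}|_{\Ker(v_2)}\big\|\;\to\;\lambda_2\;.
\end{equation}
In this section all vectors and covectors have norm $1$, and $d(x,x')=\|x\wedge x'\|$ is the projective distance.

A set of matrices is strongly irreducible if it leaves no finite union of proper non-zero subspaces invariant. A matrix is proximal if it has a unique eigenvalue of maximal modulus and this eigenvalue is simple. An energy will be called {\it regular} if $\{\Mm_k^E(X):X\in\Aa\}$ is strongly irreducible and $\lambda_1(E)>\lambda_2(E)$. The following classical facts, due to Furstenberg, Guivarc'h, Raugi, Goldsheid and Margulis, can be found in Chapters 4, 6, 10 and 14 of \cite{BQ}.
\begin{itemize}
\item[(F1)] Under strong irreducibility, $\frac1n\,\EM\log\|M_{1,n}x\|\to\lambda_1$ uniformly in $x$.
\item[(F2)] Under strong irreducibility, $\lambda_1>\lambda_2$ if and only if some $M_w$ is proximal.
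\item[(F3)] At a regular energy there are $c,\beta>0$ such that $\PM(|y\,u_n|\leq t)\leq c\,t^\beta$ for all covectors $y$ and all $t>0$.
\item[(F4)] A Zariski dense subsemigroup of a connected real semisimple algebraic group contains a loxodromic element. For ${\rm PGL}(2L,\CM)$, viewed as a real group, this is an element whose eigenvalues have pairwise distinct moduli.
\end{itemize}
The transposed matrices, multiplied in the opposite order, have the same exponents and regular energies. Hence each statement on $u_n$ has a counterpart for $v_n$.

\begin{lemma}
\label{lem-regular}
Lebesgue almost all energies are regular. Moreover, there is a finite set $\Ff$ such that every $E\notin\Ff$ with $\lambda_1(E)>\lambda_2(E)$ is regular.
\end{lemma}

\noindent {\bf Proof.} Let $\Ad$ be the adjoint representation on $\mathfrak g=\mathfrak{sl}(2L,\CM)$. The Zariski closure of a semigroup of invertible matrices is a group. By (H) and Burnside's theorem, there is thus an energy at which finitely many of the operators $\Ad(\Tt^E_w)$ span ${\rm End}(\mathfrak g)$. They are polynomials in $E$, so that they span ${\rm End}(\mathfrak g)$ for all $E$ outside of a finite set $\Ff$.

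Let $E\notin\Ff$. The Lie algebra of the Zariski closure of the matrices $\Tt_w^E$ in ${\rm PGL}(2L,\CM)$ is an invariant subspace, hence equal to $0$ or $\mathfrak g$. In the first case the closure is finite and all $\gamma_j$ coincide. In the second case it is the whole connected group, so that $\wedge^k$ is strongly irreducible. This proves the second claim.

For the first one, note that the spectral radius of $\Ad(\Tt^E(X))$ is unbounded as $E\to\infty$, because $E^{-1}\Tt^E(X)$ converges to a matrix with non-zero spectral radius while $\det(\Tt^E(X))$ is constant. Hence for some word $w$, consisting of repetitions of $X$, the polynomial $\Tr(\Ad(\Tt_w^E))$ is not constant. For almost all $E\notin\Ff$ its value is neither real nor algebraic. For such $E$, let $\mathfrak h\subset\mathfrak g$ be the Lie algebra of the {\it real} Zariski closure. Then $\mathfrak h+\imath\mathfrak h$ and $\mathfrak h\cap\imath\mathfrak h$ are invariant complex subspaces, so that $\mathfrak h$ is $0$, a real form of $\mathfrak g$, or $\mathfrak g$. In the first case the trace would be a sum of roots of unity, and in the second it would be real. Thus $\mathfrak h=\mathfrak g$, and $E$ is regular by (F4) and (F2).
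\hfill $\Box$

\vspace{.2cm}

The next lemma is Le Page's contraction estimate. The proof is included because local uniformity in $E$ is needed.

\begin{lemma}
\label{lem-contraction}
Each regular energy has a neighbourhood and constants $c>0$ and $\alpha,\theta\in(0,1)$ such that for all regular $E$ in this neighbourhood, all $x,x'$ and all $n$
\begin{equation}
\label{eq-contraction}
\EM\,d(M_{1,n}x,M_{1,n}x')^\alpha\;\leq\;c\,\theta^n\;,
\qquad
\big|\EM\log\|M_{1,n}x\|-n\lambda_1(E)\big|\;\leq\;c\;.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} One has $d(M_{1,m}x,M_{1,m}x')\leq e^Z\,d(x,x')$ with
$$
Z\;=\;\log\|\wedge^2M_{1,m}\|-\log\|M_{1,m}x\|-\log\|M_{1,m}x'\|\;.
$$
By (F1) and $\lambda_2<\lambda_1$, one can fix $m$ such that $\EM Z\leq-2$ at the given energy, for all $x,x'$. As $\Aa$ is compact, $Z$ is bounded and continuous in $E$, uniformly in the other variables. Hence $\EM Z\leq-1$ on a neighbourhood, and there $\EM\,e^{\alpha Z}\leq1-\alpha/2$ for small $\alpha$. Iterating over independent blocks of length $m$ gives the first bound.

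The function $x\mapsto\log\|M_nx\|$ is uniformly Lipschitz on projective space. Writing $\log\|M_{1,n}x\|$ as a sum of $n$ such increments and summing the first bound over $n$, one sees that $\EM\log\|M_{1,n}x\|-\EM\log\|M_{1,n}x'\|$ is uniformly bounded. Now take $x'=u_1$. It is independent of $X_1,\ldots,X_n$, and $\EM\log\|M_{1,n}u_1\|=n\lambda_1$ by stationarity.
\hfill $\Box$

\begin{lemma}
\label{lem-trace}
Let $E$ be regular.
\begin{itemize}
\item[{\rm (i)}] There are $c,\beta>0$ such that, if $u$ and $v$ are independent and distributed as $u_1$ and $v_1$, then $\PM(|v\,b\,u|\leq t\|b\|)\leq c\,t^\beta$ for all matrices $b\neq0$ and all $t>0$.
\item[{\rm (ii)}] If $b\neq0$ is a matrix-valued function of $X_1$, then $\frac1N\log|\Tr(b\,M_{2,N})|\to\lambda_1$ almost surely.
\end{itemize}
\end{lemma}

\noindent {\bf Proof.} (i) Choose $x$ with $\|bx\|=\|b\|$. By (F3) for $v$, one has $\|vb\|\geq|vbx|>t^{1/2}\|b\|$ except with probability $c\,t^{\beta/2}$. Given $v$, (F3) for $u$ yields $|vbu|>t^{1/2}\|vb\|$ with the same exception.

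(ii) Let $P_2=u_2v_2/(v_2u_2)$. By \eqref{eq-Oseledets}, the term $\Tr(b\,M_{2,N}(\one-P_2))$ has growth rate at most $\lambda_2$, while
$$
\big|\Tr(b\,M_{2,N}P_2)\big|\;=\;\frac{\|M_{2,N}u_2\|}{|v_2u_2|}\;|v_2\,b\,u_{N+1}|\;.
$$
It remains to show that the last factor does not decay exponentially. Let $(X'_n)$ be an independent copy of $(X_n)$ and $m=\lfloor N/2\rfloor$. Define $v'$ like $v_2$, but with $X_n$ replaced by $X_n'$ for $n>m$. Define $u'$ like $u_{N+1}$, but with $X_n$ replaced by $X'_n$ for $n\leq m$. Then $v'$, $b$ and $u'$ are independent. By (i) and the Borel-Cantelli lemma, $|v'bu'|\geq N^{-2/\beta}\|b\|$ for all large $N$. By \eqref{eq-contraction} and again Borel-Cantelli, $d(v',v_2)$ and $d(u',u_{N+1})$ decay exponentially. Hence $|v_2\,b\,u_{N+1}|\geq\frac12N^{-2/\beta}\|b\|$ for all large $N$.
\hfill $\Box$

\section{Proof of Theorem~\ref{theo-support}}
\label{sec-Support}

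For $k=0$ and $k=2L$ the matrices $\Mm_k^E$ are the scalars $\det(T)$ and $\det(R)$, and there is nothing to prove. For the other $k$, the notations of Section~\ref{sec-Fixed} are kept. By Fubini's theorem, a statement that holds almost surely for almost every $E$ also holds, almost surely, for almost every $E$ simultaneously. This will be used without further mention, along with two elementary facts on sequences of functions on a disc that are locally uniformly bounded above.
\begin{itemize}
\item[(S1)] If the $f_n$ are subharmonic and $\limsup f_n\leq0$ almost everywhere, then $\limsup\sup_Kf_n\leq0$ for compact $K$. This follows from the sub-mean inequality and dominated convergence.
\item[(S2)] If the $f_n$ are harmonic and have a finite limit almost everywhere, then they converge locally uniformly to a harmonic function. This follows from Harnack's inequality.
\end{itemize}
Let $\Oo=\CM\setminus\supp\,\Delta\lambda_1$ be the largest open set on which $\lambda_1$ is harmonic. On $\Oo$ the gap $\lambda_1-\lambda_2=2\lambda_1-(\lambda_1+\lambda_2)$ is superharmonic. It is positive almost everywhere by Lemma~\ref{lem-regular}, and thus everywhere on $\Oo$. Consequently it has a positive lower bound on compact subsets of $\Oo$, and all energies in $\Oo\setminus\Ff$ are regular.

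\begin{proposition}
\label{prop-holomorphic}
Almost surely, $u_n$ and $v_n$ agree almost everywhere on $\Oo$ with holomorphic maps into projective space.
\end{proposition}

\noindent {\bf Proof.} By stationarity and transposition it suffices to consider $u_0$. Fix a unit vector $x$ and set $F_n(E)=M_{-n,-1}x$. This is a vector of polynomials without common zero, so that $m_n=\Delta\log\|F_n\|$ is a positive measure. Apply \eqref{eq-contraction} with $x'=u_{-n}$, which is independent of $M_{-n,-1}$. It follows that almost surely the direction of $F_n(E)$ converges to $u_0(E)$ for almost all $E$.

Every point of $\Oo$ is the center of an open disc $U$ for which there is a smooth function $\chi\geq0$, compactly supported in $\Oo$, with $\chi=1$ on $U$ and $\supp(\Delta\chi)\cap\Ff=\emptyset$. The compact set $\supp(\Delta\chi)$ consists of regular energies. Since $\lambda_1$ is harmonic on $\Oo$, Lemma~\ref{lem-contraction} gives
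$$
\EM\,m_n(U)\;\leq\;\int\Delta\chi\;\big(\EM\log\|F_n\|-n\lambda_1\big)\,d^2E\;\leq\;c\;,
$$
uniformly in $n$. By Fatou's lemma, almost surely $m_n(U)$ is bounded along some subsequence. Along it, the potentials
$$
p_n(E)\;=\;\frac{1}{2\pi}\int_U\log|E-z|\;m_n(dz)
$$
are bounded above on $U$ and bounded in $L^1(U)$. The harmonic function $\log\|F_n\|-p_n$ is the real part of a holomorphic function $g_n$ on $U$. Then $G_n=e^{-g_n}F_n$ satisfies $\log\|G_n\|=p_n$. By Montel's theorem a further subsequence converges locally uniformly to a holomorphic vector $G$. The $L^1$-bound shows that $G$ does not vanish identically. After cancelling common zeros of its components, $G$ defines a holomorphic map from $U$ into projective space, and this map equals $u_0$ almost everywhere. Countably many such discs cover $\Oo$, and the maps agree on overlaps by continuity.
\hfill $\Box$

\vspace{.2cm}

The holomorphic maps are determined by their values almost everywhere. Therefore $u_n$ is still a function of $(X_m)_{m<n}$ and $v_n$ of $(X_m)_{m\geq n}$. They form stationary sequences in the Polish space of holomorphic maps on $\Oo$, with the topology of locally uniform convergence. By continuity, $M_nu_n(E)$ is a multiple of $u_{n+1}(E)$ for {\it all} $E\in\Oo$. On a disc, $u_n$ and $v_n$ will be represented by holomorphic vectors and covectors without zeros.

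\begin{proposition}
\label{prop-splitting}
Almost surely, $v_nu_n$ has no zero in $\Oo$, so that $P_n=u_nv_n/(v_nu_n)$ is holomorphic on $\Oo$. For each compact $K\subset\Oo$ there is $\delta>0$ such that almost surely, for all large $N$,
\begin{equation}
\label{eq-domination}
\|M_{2,N}(\one-P_2)\|\;\leq\;e^{N(\lambda_1-\delta)}\qquad\mbox{on }K\;.
\end{equation}
\end{proposition}

\noindent {\bf Proof.} Let $U$ be an open disc with closure in $\Oo$, and choose $\delta>0$ with $\lambda_1-\lambda_2\geq3\delta$ on $U$. The holomorphic matrix $\Pi=(v_2u_2)\one-u_2v_2$ has its range in $\Ker(v_2)$. The functions $\frac1N\log\|M_{2,N}\Pi\|-\lambda_1+3\delta$ are subharmonic on $U$ and locally uniformly bounded above. By \eqref{eq-Oseledets} their upper limit is non-positive almost everywhere. Thus (S1) shows that, on compact subsets of $U$ and for large $N$,
\begin{equation}
\label{eq-Pi}
\|M_{2,N}\Pi\|\;\leq\;e^{N(\lambda_1-2\delta)}\;.
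\end{equation}
Moreover, by Poincar\'e recurrence there is almost surely a sequence $N_j\to\infty$ such that $u_{N_j+1}\to u_2$ locally uniformly on $\Oo$, as maps into projective space.

Suppose that $v_2u_2$ vanishes at some $E_0\in U$. Then $\Pi=-u_2v_2$ at $E_0$, and \eqref{eq-Pi} implies
\begin{equation}
\label{eq-slow}
\limsup_{N\to\infty}\frac1N\log\|M_{2,N}u_2(E_0)\|\;\leq\;\lambda_1(E_0)-2\delta\;.
\end{equation}
Choose a unit covector $y$, a constant $c>0$ and a small closed disc around $E_0$ on which $|y\,u_2|\geq2c\|u_2\|$. Since $M_{2,N_j}u_2$ has the direction of $u_{N_j+1}$, on this disc and for large $j$ one has
$$
c\,\|M_{2,N_j}u_2\|\;\leq\;|y\,M_{2,N_j}u_2|\;\leq\;\|M_{2,N_j}u_2\|\;.
$$
Therefore the functions $\frac{1}{N_j}\log|y\,M_{2,N_j}u_2|$ are harmonic there. They are bounded above, and converge almost everywhere to $\lambda_1$ by \eqref{eq-Oseledets}. By (S2) they also converge to $\lambda_1$ at $E_0$, which contradicts \eqref{eq-slow}.

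Hence $v_2u_2$ has no zero, and by stationarity neither has $v_nu_n$. Dividing \eqref{eq-Pi} by $|v_2u_2|$ and covering $K$ by finitely many discs gives \eqref{eq-domination}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-support}. In view of the two propositions, it remains to show $\Oo=\CM\setminus\Lambda_k$. Let $\rho$ denote the spectral radius. Then $\log\rho(M_w)$ differs from $\log|z_1\cdots z_k|$ by a constant. Hence it must be shown that $\lambda_1$ is harmonic on a disc $U$ if and only if all the functions $\log\rho(M_w)$ are.

Suppose first that $U\subset\Oo$. The function $v_{n+1}M_{1,n}u_1$ is a zero-free multiple of $v_{n+1}u_{n+1}$, so that almost surely it has no zero in $U$. Its three factors are independent, and $(v_{n+1},u_1)$ has the same law as the independent pair $(v_1,u_1)$. Thus, almost surely, for each $n$ and almost every word $w\in\Aa^n$, the function $v_1M_wu_1$ has no zero in $U$. These words are dense in $\Aa^n$. By Hurwitz's theorem, almost surely, for {\it every} word the function $v_1M_wu_1$ is either zero-free on $U$ or identically zero.

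Now fix a word $w$ and apply this to its powers. At a regular energy, Lemma~\ref{lem-trace}(i) and the Borel-Cantelli lemma show that almost surely
$$
|v_1M_w^mu_1|\;\geq\;m^{-2/\beta}\,\|v_1\|\,\|M_w^m\|\,\|u_1\|
$$
for all large $m$. Hence there is a realization for which the above alternative holds and
$$
\lim_{m\to\infty}\frac1m\log|v_1M_w^mu_1|\;=\;\log\rho(M_w)
$$
almost everywhere on $U$. For large $m$ the functions on the l.h.s.\ are not identically $-\infty$, and are therefore harmonic. They are locally uniformly bounded above. By (S2), the continuous function $\log\rho(M_w)$ is harmonic on $U$.

Conversely, suppose that all $\log\rho(M_w)$ are harmonic on $U$. The spectral radius lies between the modulus of the normalized trace and the norm. Lemma~\ref{lem-trace}(ii) with $b=\one$ thus shows that almost surely $\frac1N\log\rho(M_{2,N})\to\lambda_1$ almost everywhere. By (S2), the subharmonic function $\lambda_1$ agrees almost everywhere on $U$ with a harmonic function, and hence is harmonic.
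\hfill $\Box$

\section{Proof of Theorems~\ref{theo-main} and \ref{theo-scalar}}
\label{sec-Main}

\noindent {\bf Proof} of Theorem~\ref{theo-main}. Let us start with (ii). Almost every $E$ lies outside of $\Sigma_{r,s}$ and is regular for all $1\leq k<2L$. For such $E$, the $k$th summand of \eqref{eq-CharPol} almost surely has growth rate $\Phi_k(E)$. This is Lemma~\ref{lem-trace}(ii), or the law of large numbers if $k\in\{0,2L\}$. The largest rate occurs only once. Hence almost surely
$$
L\int\log|E-z|\;\mu_N(dz)\;=\;\frac1N\log|D_N(E)|\;\to\;\Phi(E)
$$
for almost all $E$. The measures $\mu_N$ are supported in $\DM$, so that their potentials are bounded in $L^2_{\rm loc}$ and the convergence holds in $L^1_{\rm loc}$. Taking the Laplacian gives $\mu_N\to\nu$. As $\Phi$ is subharmonic, it equals $L$ times the potential of $\nu$ everywhere.

To determine the support, suppose that $\Phi$ is harmonic on a disc around $E_0$. If $k$ is an admissible index with $\Phi_k(E_0)=\Phi(E_0)$, then the subharmonic function $\Phi_k-\Phi\leq0$ attains its maximum, so that $\Phi_k=\Phi$ on the disc. If $E_0$ were in $\Sigma_{r,s}$, this would hold for two consecutive indices, and the whole disc would lie in the null set $\Sigma_{r,s}$. Hence $E_0\notin\Sigma_{r,s}$, and $E_0\notin\Lambda_{k(E_0)}$ by Theorem~\ref{theo-support}. Conversely, let $E_0\notin\Ss$ and $k=k(E_0)$. Then $\Phi_k$ is harmonic near $E_0$, while the other $\Phi_j$ are upper semicontinuous and smaller at $E_0$. Thus there are an open disc $U\subset\CM\setminus\Lambda_k$ around $E_0$ and $\delta>0$ with
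\begin{equation}
\label{eq-local}
\Phi=\Phi_k\;,\qquad\Phi_j\leq\Phi-2\delta\quad\mbox{for all admissible }j\neq k\;,\qquad\mbox{on }U\;.
\end{equation}
In particular, $\Phi$ is harmonic on $U$. This proves $\supp(\nu)=\Ss$.

\vspace{.1cm}

For (i), keep $E_0$, $k$ and $U$ as in \eqref{eq-local}. Let $K\subset K'\subset K''\subset U$ be closed discs around $E_0$ with strictly increasing radii. With the sign that the $k$th summand carries in \eqref{eq-CharPol}, set
$$
Q_N\;=\;\pm\,\Tr\big(b_k^E\,M_{2,N}P_2\big)\;=\;\pm\,\frac{v_2\,b^E_k\,M_{2,N}u_2}{v_2u_2}\;,
$$
where $P_2=1$ if $k\in\{0,2L\}$. This function is holomorphic on $U$ and has the same zeros as $v_2b_k^Eu_{N+1}$. The remainder $D_N-Q_N$ is estimated by \eqref{eq-domination} for the $k$th summand, and by \eqref{eq-local} and (S1) for the others. After decreasing $\delta$, almost surely and for large $N$,
\begin{equation}
\label{eq-remainder}
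|D_N-Q_N|\;\leq\;e^{N(\Phi-\delta)}\qquad\mbox{on }K'\;.
\end{equation}

Next a lower bound on $|D_N|$ is needed. Split $\mu_N=\mu'_N+\mu''_N$, where $\mu_N'$ is the restriction to $K''$. As $\nu(K'')=0$, the mass of $\mu_N'$ tends to $0$, and the potential of $\mu_N''$ converges to $\Phi/L$ uniformly on $K'$. Let $\epsilon>0$ be so small that the $2\epsilon$-neighbourhood of $K$ lies in $K'$. For $E\in K$ and $|E'-E|=t$,
$$
\int\log|E'-z|\;\mu_N'(dz)\;\geq\;\int\log\big|\,t-|z-E|\,\big|\;\mu_N'(dz)\;.
$$
The average of the r.h.s.\ over $t\in[\epsilon,2\epsilon]$ is at least $-c_\epsilon\,\mu_N'(\CM)$, with a constant independent of $E$ and $N$. Hence, for large $N$, each $E\in K$ is the center of a circle of radius at most $2\epsilon$ on which $|D_N|>e^{N(\Phi-\delta)}$. By \eqref{eq-remainder} and Rouch\'e's theorem, $D_N$ and $Q_N$ have the same number of zeros inside this circle. Thus every eigenvalue in $K$ lies within $2\epsilon$ of $\Gamma_N$, and every point of $\Gamma_N\cap K$ lies within $2\epsilon$ of an eigenvalue.

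Now let $\eta>0$. The points of $\DM$ at distance at least $\eta$ from $\Ss$ are covered by finitely many discs $K$ as above. Furthermore, by (ii) and compactness, for large $N$ every point of $\Ss$ lies within $\eta$ of an eigenvalue. As $\epsilon$ and $\eta$ are arbitrary, (i) follows.

\vspace{.1cm}

For (iii) it suffices to consider one disc $K$. Cover it by finitely many discs of radius $\epsilon$ with centers in $K$. By the above, for large $N$ the number of eigenvalues in each of them is at most the number of zeros of $v_2b_k^Eu_{N+1}$ in $K'$. The shift on the sequences $(X_n)$ is mixing, so that $(v_2,b_k,u_{N+1})$ converges in law to a triple $(v,b,u)$ with independent components. By Lemma~\ref{lem-trace}(i), almost surely $v\,b\,u$ does not vanish identically on $U$. At such a triple, the number of zeros in $K'$ is finite and upper semicontinuous by Hurwitz's theorem. Hence the numbers of zeros are bounded in probability.
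\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-scalar}. By Theorem~\ref{theo-generic}(i), Theorem~\ref{theo-main} applies with $r=s=0$. Hence $\Lambda_1=\supp(\nu)$, and almost surely every point of $\Lambda_1$ is a limit of eigenvalues. It remains to check that there are no eigenvalues outside of $\Lambda_1$. This is the reflection argument used in \cite{CCL} for the Feinberg-Zee matrix.

The matrix $H_N(0,0,V_1)$ is similar to the symmetric matrix with the same diagonal and with off-diagonal entries $a_n$, where $a_n^2=R_nT_n$. Let $\phi$ be an eigenvector of the latter with eigenvalue $E$. Add the sites $0$ and $N+1$, with the coefficients $V_0$, $a_1$, $a_{N+1}$ and $V_{N+1}$, and set $\phi_0=\phi_{N+1}=0$. Extend the coefficients by even reflection at these two sites, and $\phi$ by odd reflection. This gives a non-zero periodic solution of a Jacobi equation of period $2N+2$. Since $\Aa$ is a product set, one period of the coefficients defines a word $w$. The symmetric monodromy has determinant $1$ and the eigenvalue $1$, and it is a scalar multiple of $\Tt^E_w$. Thus $|z_1(w,E)|=|z_2(w,E)|$, that is, $E\in\Lambda_1(w)$.
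\hfill $\Box$

\appendix

\section{Zariski density of the transfer matrices}
\label{sec-Density}

This appendix verifies Hypothesis (H) in the three situations of Theorem~\ref{theo-generic}.

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-generic}. (i) The matrix $\Tt^E(X)$ acts on the Riemann sphere by $x\mapsto E-V-RT/x$. This map is loxodromic for large $E$, and its fixed points solve $x^2-(E-V)x+RT=0$. Take two triples with $(V,RT)\neq(V',R'T')$. A common fixed point is non-zero and satisfies $(V-V')x=R'T'-RT$. This determines $x$, and then the quadratic equation determines $E$. Hence for large $E$ one has two loxodromic maps without a common fixed point. The group they generate has no finite orbit, whereas every proper algebraic subgroup of ${\rm PGL}(2,\CM)$ has one.

\vspace{.1cm}

Both (ii) and (iii) follow from one criterion. Let $X=(R,V,T)$ and $X'=(R,V',T)$ lie in $\Aa$. Then
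$$
\Tt^E(X)\,\Tt^E(X')^{-1}\;=\;\one+J\;,
\qquad
J\;=\;\begin{pmatrix}0&V'-V\\0&0\end{pmatrix}\;,
$$
so that the Lie algebra of the Zariski closure contains $J$. Suppose that the eigenvalues $z_i$ of $\Tt^E(X)$ have pairwise distinct ratios $z_i/z_j$, $i\neq j$, and that $J$ has no vanishing off-diagonal entry in the eigenbasis. The Lie algebra is invariant under $\Ad(\Tt^E(X))$, and hence contains each eigencomponent of $J$. It thus contains all off-diagonal matrix units, and (H) follows. Up to non-zero factors, the entries of $J$ are the numbers $\psi_i(V'-V)\phi_j$. Here $\psi_i$ and $\phi_i$ are non-zero left and right null vectors of $z_i^{-1}R+V+z_iT-E\,\one$.

(ii) Fix $E=0$. The condition on the ratios says that a rational function of $(R,V,T)$ does not vanish. It can be satisfied with diagonal matrices, for which the $z_i$ can be prescribed freely, and so it holds for almost all $(R,V,T)$. Then all $\psi_i(V'-V)\phi_j$ are non-zero for almost all $V'$.

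(iii) Let $W\neq W'$ be in the support of the law of $W_n$. Let $X$ be the block with constant potential $W$, and choose $E=W$. Then $z_i=\zeta_i^L$, where the $\zeta_i$ are the roots of $\sum_ja_j\zeta^j$. These roots can be prescribed freely, so that the condition on the ratios holds for almost all $(a_j)$. The null vectors are $\phi_i=(\zeta_i^m)_{m=1,\ldots,L}$ and $\psi_i=(\zeta_i^{-m})_{m=1,\ldots,L}$. Let $X'$ have the potential $W'$ on the first site of the block and $W$ on the others. Then $\psi_i(V'-V)\phi_j=(W'-W)\,\zeta_j/\zeta_i\neq0$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{BQ} Y.~Benoist, J.-F.~Quint, {\sl Random Walks on Reductive Groups}, (Springer, Cham, 2016).

\bibitem{CCL} S.~N.~Chandler-Wilde, R.~Chonchaiya, M.~Lindner, {\sl On the spectra and pseudospectra of a class of non-self-adjoint random matrices and operators}, Oper. Matrices {\bf 7} (2013).

\bibitem{CD} S.~N.~Chandler-Wilde, E.~B.~Davies, {\sl Spectrum of a Feinberg-Zee random hopping matrix}, J. Spectr. Theory {\bf 2} (2012).

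\bibitem{CL} S.~N.~Chandler-Wilde, M.~Lindner, {\sl Coburn's lemma and the finite section method for random Jacobi operators}, J. Funct. Anal. {\bf 270} (2016).

\bibitem{Dav} E.~B.~Davies, {\sl Spectral theory of pseudo-ergodic operators}, Commun. Math. Phys. {\bf 216} (2001).

\bibitem{Del} S.~Delvaux, {\sl Equilibrium problem for the eigenvalues of banded block Toeplitz matrices}, Math. Nachr. {\bf 285} (2012).

\bibitem{DD} B.~Deroin, R.~Dujardin, {\sl Random walks, Kleinian groups, and bifurcation currents}, Invent. Math. {\bf 190} (2012).

\bibitem{FZ} J.~Feinberg, A.~Zee, {\sl Non-Hermitian localization and delocalization}, Phys. Rev. E {\bf 59} (1999).

\bibitem{Gol} I.~Ya.~Goldsheid, {\sl Zariski closure of subgroups of the symplectic group and Lyapunov exponents of the Schr\"odinger operator on the strip}, Commun. Math. Phys. {\bf 174} (1995).

\bibitem{GK1} I.~Ya.~Goldsheid, B.~A.~Khoruzhenko, {\sl Eigenvalue curves of asymmetric tridiagonal random matrices}, Electron. J. Probab. {\bf 5} (2000).

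\bibitem{GK2} I.~Ya.~Goldsheid, B.~A.~Khoruzhenko, {\sl The Thouless formula for random non-Hermitian Jacobi matrices}, Israel J. Math. {\bf 148} (2005).

\bibitem{GM} I.~Ya.~Goldsheid, G.~A.~Margulis, {\sl Lyapunov indices of a product of random matrices}, Russian Math. Surveys {\bf 44} (1989).

\bibitem{HOZ} D.~E.~Holz, H.~Orland, A.~Zee, {\sl On the remarkable spectrum of a non-Hermitian random matrix model}, J. Phys. A {\bf 36} (2003).

\bibitem{KS1} L.~Koekenbier, H.~Schulz-Baldes, {\sl Transfer matrix analysis of non-hermitian Hamiltonians: asymptotic spectra and topological eigenvalues}, J. Spectr. Theory {\bf 14} (2024).

\bibitem{KS2} L.~Koekenbier, H.~Schulz-Baldes, {\sl Local perturbations of block Toeplitz matrices}, arXiv:2506.12757.

\bibitem{KS3} L.~Koekenbier, H.~Schulz-Baldes, {\sl Asymptotic spectra of singular block Toeplitz matrices}, arXiv:2612.01216.

\bibitem{KuS} H.~Kunz, B.~Souillard, {\sl Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires}, Commun. Math. Phys. {\bf 78} (1980).

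\bibitem{MB} F.~Martin-Baillon, {\sl Bifurcation currents for families of group representations in higher rank}, preprint.

\bibitem{Mol} L.~G.~Molinari, {\sl Determinants of block tridiagonal matrices}, Linear Algebra Appl. {\bf 429} (2008).

\bibitem{SS} P.~Schmidt, F.~Spitzer, {\sl The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. {\bf 8} (1960).

\bibitem{SH} K.~Sun, H.~Hu, {\sl Lyapunov formulation of band theory for disordered non-Hermitian systems}, arXiv:2507.09447.

\bibitem{TCE} L.~N.~Trefethen, M.~Contedini, M.~Embree, {\sl Spectra, pseudospectra, and localization for random bidiagonal matrices}, Commun. Pure Appl. Math. {\bf 54} (2001).

\bibitem{Wid} H.~Widom, {\sl Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. {\bf 13} (1974).

\end{thebibliography}

\end{document}
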